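\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\At}{At}
\allowdisplaybreaks

\title{On the Strongest Atiyah--Sutcliffe Conjecture\\ for Any Number of Almost Collinear Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Conjecture~III of Atiyah and Sutcliffe for any number of points all but one of which lie on a line, in Euclidean and in hyperbolic space. It follows from an inequality for symmetric functions conjectured by Svrtan and Urbiha in 2004, which we prove in full.
\end{abstract}

\section{Introduction}

To $n$ distinct points $P_1,\dots,P_n$ of $\mathbb R^3$, Atiyah~\cite{A1,A2} attached a complex number $\At(P_1,\dots,P_n)$. Its nonvanishing would give an explicit answer to a question that Berry and Robbins~\cite{BR} met in their work on spin and statistics. Let $r_{ij}$ be the distance from $P_i$ to $P_j$, and put
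\[
D(P_1,\dots,P_n)=\At(P_1,\dots,P_n)\Big/\prod_{i<j}(2r_{ij}).
\]
Atiyah conjectured the first of the following statements, and Atiyah and Sutcliffe~\cite{AS} conjectured the other two:
\begin{alignat*}{2}
&\text{(I)}\quad && D(P_1,\dots,P_n)\neq0,\\
&\text{(II)}\quad && |D(P_1,\dots,P_n)|\geq1,\\
&\text{(III)}\quad && |D(P_1,\dots,P_n)|^{n-2}\geq\prod_{k=1}^n|D(P_1,\dots,P_{k-1},P_{k+1},\dots,P_n)|.
\end{alignat*}
The third is the strongest: by induction, it implies the others on any class of configurations that is closed under deleting points.

For four points, Eastwood and Norbury~\cite{EN} proved Conjecture~I, and Bou Khuzam and Johnson~\cite{BJ} proved Conjectures~II and~III with the aid of a computer. The results known for arbitrary $n$ concern Conjectures~I and~II on special families. \DJ okovi\'c~\cite{D1} proved Conjecture~II for \emph{almost collinear} configurations, those in which at least $n-1$ of the points lie on a line. He also proved Conjecture~I for certain configurations with dihedral symmetry~\cite{D2}, and Mazur and Petrenko~\cite{MP} treated Conjecture~II for regular polygons. A recent account of the literature is given in~\cite{L}.

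Conjecture~III for almost collinear configurations was taken up by Svrtan and Urbiha~\cite{SU1,SU2}. They derived it from a conjectural inequality for symmetric functions, stated as~\eqref{SU} below, and carried computer verifications as far as $n=9$. Here we prove their inequality for any number of variables, without a computer. We deduce Conjecture~III for all almost collinear configurations, Euclidean or hyperbolic. We also find the cases of equality and show that the exponent $n-2$ cannot be lowered by any fixed amount. As far as we know, Conjecture~III had not been proved for arbitrary $n$ on any family other than the collinear one, where both sides equal~$1$. We do not settle any of the three conjectures for general configurations.

We recall the definition of $D$ in a form that serves both geometries (see~\cite{A2,AS}). Identify $\mathbb R^3$ with $\mathbb R\times\mathbb C$. For $i\neq j$, choose $u_{ij}=(z_{ij},w_{ij})\in\mathbb C^2$ whose image under the Hopf map
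\[
(z,w)\mapsto\big((|z|^2-|w|^2)/2,\;z\overline w\big)
\]
is a positive multiple of $\overrightarrow{P_iP_j}$. Form the polynomials $V_i=\prod_{j\neq i}(z_{ij}+w_{ij}T)$, and regard each as its vector of coefficients in the basis $1,T,\dots,T^{n-1}$. Then
\begin{equation}\label{defD}
D(P_1,\dots,P_n)=\frac{\det(V_1,\dots,V_n)}{\prod_{i<j}\det(u_{ij},u_{ji})}.
\end{equation}
With Atiyah's choice of the $u_{ij}$, the numerator is $\At$ and the factors of the denominator are the numbers $2r_{ij}$. The quotient does not change if one $u_{ij}$ is rescaled, or if the same invertible matrix is applied to all of them. In particular, $D$ is invariant under translations, rotations and dilations. Clearly $|D|$ does not depend on the order of the points.

For points in the upper half-space model of hyperbolic space $\mathbb H^3$, the geodesic ray from $P_i$ through $P_j$ ends at some $t\in\mathbb C\cup\{\infty\}$. We take $u_{ij}$ to be a nonzero multiple of $(1,t)$, or of $(0,1)$ if $t=\infty$, and define $D$ by~\eqref{defD} again. It is invariant under orientation-preserving isometries.

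The simplest example, in either geometry, is that of points listed in order along a line. After a motion we may take $u_{ij}=(1,0)$ for $j<i$ and $u_{ij}=(0,1)$ for $j>i$. Then $V_i=T^{n-i}$, so $|D|=1$.

\section{The case of almost collinear points}

Write $n=N+1$. Let $P_1,\dots,P_N$ lie on a line, and let $P_n$ lie off it.

In the Euclidean case we may assume that $P_n=(0,1)$ and $P_k=(x_k,0)$, with $x_1>\dots>x_N$. Put $\lambda_k=x_k+\sqrt{1+x_k^2}$. The Hopf map sends $(1,\lambda_k)$ to $\lambda_k(-x_k,1)$ and sends $(-\lambda_k,1)$ to $\lambda_k(x_k,-1)$. For $k,l\leq N$ we can therefore choose
\begin{equation}\label{lifts}
u_{kl}=(1,0)\ \ (l<k),\qquad u_{kl}=(0,1)\ \ (l>k),\qquad u_{kn}=(1,X_k),\qquad u_{nk}=(-\xi_k,1),
\end{equation}
where $X_k=\xi_k=\lambda_k$. In particular,
\begin{equation}\label{order}
X_1>\dots>X_N>0,\qquad \xi_1>\dots>\xi_N>0.
\end{equation}

In the hyperbolic case we place $P_k$ at height $\eta_k$ above $0$, with $\eta_1<\dots<\eta_N$, and $P_n$ at height $q$ above a real number $p>0$. The geodesic from $P_k$ to $P_n$ is a semicircle that starts at a negative number $-1/\xi_k$ and ends at a number $X_k>p$. Since it passes through both points, $X_k/\xi_k=\eta_k^2$ and $(X_k-p)(p+1/\xi_k)=q^2$. Hence
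\[
X_k=p+\frac{q^2\xi_k}{1+p\xi_k},\qquad \eta_k^2=\frac p{\xi_k}+\frac{q^2}{1+p\xi_k}.
\]
The second equation shows that $\xi_k$ decreases with $k$, and the first then shows the same for $X_k$. So \eqref{lifts} and \eqref{order} hold in this case too.

Let $e_s$ be the $s$th elementary symmetric function of $\xi_1,\dots,\xi_N$. As usual, $e_0=1$, and an elementary symmetric function is zero when its index is negative or exceeds the number of variables. Define
\[
a_0=1,\qquad a_s=X_1X_2\cdots X_s,\qquad \Psi=\sum_{s=0}^Na_se_s .
\]
By \eqref{lifts}, we have $V_k=T^{N-k}(1+X_kT)$ for $k\leq N$, and $V_n=\prod_k(T-\xi_k)$. The basis $V_N,\dots,V_1,T^N$ has a unitriangular coefficient matrix. So $\det(V_1,\dots,V_N,\,\cdot\,)$ is, up to sign, the unique linear functional that vanishes on $V_1,\dots,V_N$ and equals $1$ on $T^N$. That functional sends $T^{N-s}$ to $(-1)^sa_s$, and therefore sends $V_n$ to $\Psi$. It follows that
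\begin{equation}\label{formula}
|D(P_1,\dots,P_n)|=\Psi\Big/\prod_{k=1}^N(1+X_k\xi_k).
\end{equation}
In the Euclidean case this is \DJ okovi\'c's formula~\cite{D1}.

Let $a^{(k)}_t$ be the product of the first $t$ terms of the list $X_1,\dots,X_N$ after $X_k$ is deleted. Let $e^{(k)}_t$ be the $t$th elementary symmetric function of the $\xi_l$ with $l\neq k$. Deleting the point $P_k$ replaces $\Psi$ by
\[
\Psi_k=\sum_{t=0}^{N-1}a^{(k)}_te^{(k)}_t .
\]
Svrtan and Urbiha~\cite[Section~3]{SU1} had the idea of treating the $X_k$ and the $\xi_k$ as independent variables. They conjectured that
\begin{equation}\label{SU}
\Psi^{N-1}\geq\prod_{k=1}^N\Psi_k\qquad\text{whenever}\quad X_1\geq\dots\geq X_N\geq0\quad\text{and}\quad\xi_1,\dots,\xi_N\geq0 .
\end{equation}
For $N=2$ the two sides differ by $(X_1-X_2)\xi_2$. If all the $X_k$ equal $X$, then $\Psi=\prod_k(1+X\xi_k)$ and the two sides agree.

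Svrtan and Urbiha also proposed studying how the quotient of the two sides varies with the $X_k$, and we follow that plan. We will show that the quotient decreases when the largest of the $X_k$ are lowered together. Log-concavity gives a lower bound for its derivative whose numerator is linear in the sequence $(a_s)$. The sign of that numerator is decided by an inequality in the $\xi_k$ alone, which is the subject of the next section.

\section{A convexity property related to Conjecture III}

A sequence $(\rho_t)$ is \emph{convex} if $\rho_{t-1}-2\rho_t+\rho_{t+1}\geq0$ whenever all three terms are defined. The following lemma restates a cubic inequality of Hillion and Johnson for sums of independent Bernoulli variables; see \cite{HJ1} and \cite[Appendix~A.2]{HJ2}. We include a proof for completeness.

\begin{lemma}\label{convex}
Let $f_0,f_1,\dots$ be the elementary symmetric functions of $K$ positive numbers. Put $\rho_t=f_{t+1}/f_t$ for $0\leq t<K$, and $\rho_t=0$ for $t\geq K$. Then $(\rho_t)_{t\geq0}$ is convex and nonincreasing.
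\end{lemma}

\begin{proof}
A convex sequence that is eventually zero is nonincreasing, so it is enough to prove convexity. We use induction on $K$, the case $K=0$ being trivial. Adjoin a new number $\xi>0$, which replaces $f_t$ by $f_t+\xi f_{t-1}$. By the induction hypothesis, the positive sequence $y_t=\rho_t+\xi$ is convex and nonincreasing. The new ratios are
\[
\rho'_0=y_0,\qquad \rho'_t=y_t\Big(1-\frac{\xi}{y_{t-1}}\Big)\quad(t\geq1),
\]
where both sides vanish for $t>K$.

Fix $t\geq1$ and let $\theta=y_t/y_{t-1}\in(0,1]$, so that $\rho'_t=y_t-\xi\theta$. Since $y_{t+1}\geq2y_t-y_{t-1}$ and $y_t\geq\xi$, we have
\[
\rho'_{t+1}\geq2y_t-y_{t-1}-\xi\Big(2-\frac1\theta\Big).
\]
We also have
\[
\rho'_{t-1}\geq y_{t-1}-\frac{\xi}{2-\theta}.
\]
This is clear for $t=1$, and for $t\geq2$ it follows from $y_{t-2}\geq(2-\theta)y_{t-1}$. Therefore
\[
\rho'_{t-1}-2\rho'_t+\rho'_{t+1}\geq\xi\Big(\frac1\theta-\frac1{2-\theta}-2+2\theta\Big)=\frac{2\xi(1-\theta)^3}{\theta(2-\theta)}\geq0.\qedhere
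\]
\end{proof}

For the rest of this section, $N\geq2$ and all the $\xi_k$ are positive.

\begin{lemma}\label{ratios}
On the range $0\leq t\leq N-1$, the following statements hold.
\begin{enumerate}
\item[\rm(a)] If $i\neq j$ and $\xi_i\geq\xi_j$, then $e^{(j)}_t/e^{(i)}_t$ is nondecreasing in $t$.
\item[\rm(b)] For every $j$ and every integer $c\geq1$, the sequence $e_{t+c}/e^{(j)}_t$ is convex in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $g_t$ be the elementary symmetric functions of the $\xi_l$ with $l\neq i,j$. Then $e^{(j)}_t=g_t+\xi_ig_{t-1}$ and $e^{(i)}_t=g_t+\xi_jg_{t-1}$, so
\[
e^{(j)}_{t+1}e^{(i)}_t-e^{(j)}_te^{(i)}_{t+1}=(\xi_i-\xi_j)\big(g_t^2-g_{t-1}g_{t+1}\big).
\]
The last factor is nonnegative by the monotonicity in Lemma~\ref{convex}.

(b) Apply Lemma~\ref{convex} to $f_t=e^{(j)}_t$. Since $e_s=f_s+\xi_jf_{s-1}$, we have
\[
\frac{e_{t+c}}{f_t}=\prod_{l=0}^{c-1}\rho_{t+l}+\xi_j\prod_{l=0}^{c-2}\rho_{t+l}.
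\]
Sums and products of nonnegative, nonincreasing, convex sequences again have these three properties.
\end{proof}

Now fix $r$ with $1\leq r\leq N-1$, and write $x_+=\max(x,0)$. The derivative in the next section involves the sums
\[
G=\sum_s(r-s)_+e_s,\qquad
G_k=\begin{cases}\sum_t(r-1-t)_+e^{(k)}_t,&k\leq r,\\[1mm] \sum_t(r-t)_+e^{(k)}_t,&k>r.\end{cases}
\]
We also put
\begin{equation}\label{beta}
A=\sum_{i\leq r}G_i,\qquad B=\sum_{j>r}\xi_jG_j,\qquad \beta=\sum_{i\leq r}e^{(i)}_r=\sum_{j>r}\xi_je^{(j)}_{r-1}>0 .
\end{equation}
To compare the two expressions for $\beta$, let $S\subseteq\{1,\dots,N\}$ and write $\xi^S=\prod_{k\in S}\xi_k$. Let $u$ be the number of indices $i\leq r$ outside $S$, and let $v$ be the number of indices $j>r$ in $S$. Then
\begin{equation}\label{uv}
u-v=r-|S|.
\end{equation}
For $|S|=r$, the coefficients of $\xi^S$ in the two expressions are $u$ and $v$, which are equal.

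\begin{lemma}\label{identity}
We have $\sum_{k=1}^N(1+\xi_k)G_k=(N-1)G+\beta$.
\end{lemma}

\begin{proof}
Let $S_k=S\cup\{k\}$ for $k\leq r$, and $S_k=S\setminus\{k\}$ for $k>r$. The coefficient of $\xi^S$ in $(1+\xi_k)G_k$ is $(r-|S_k|)_+$. With $s=|S|$, the size of $S_k$ is $s+1$ for $u$ values of $k$, is $s-1$ for $v$ values, and is $s$ for the rest.

If $s<r$, the coefficient of $\xi^S$ on the left is therefore $N(r-s)-u+v$, which equals $(N-1)(r-s)$ by~\eqref{uv}. If $s=r$ it is $v$, and if $s>r$ it is $0$. These are also the coefficients on the right.
\end{proof}

\begin{proposition}\label{key}
Suppose that $\xi_1\geq\dots\geq\xi_N>0$, and let $Z_m=e_0+\dots+e_m$. Then
\[
\beta Z_m+Ae_{m+1}-Be_m>0\qquad\text{for}\quad r\leq m\leq N.
\]
\end{proposition}

\begin{proof}
Fix $i\leq r<j$ and write $f_t=e^{(j)}_t$. By Lemma~\ref{ratios}(b), the sequence $\varphi(t)=e_{t+m-r+1}/f_t$ is convex for $0\leq t\leq r$. Thus $(d+1)\varphi(r-1)\leq\varphi(r-1-d)+d\,\varphi(r)$ for $0\leq d\leq r-1$. Multiplying by $f_{r-1-d}$ gives
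\[
(d+1)\frac{f_{r-1-d}}{f_{r-1}}\,e_m\leq e_{m-d}+d\,\frac{f_{r-1-d}}{f_r}\,e_{m+1}\leq e_{m-d}+d\,\frac{e^{(i)}_{r-1-d}}{e^{(i)}_r}\,e_{m+1},
\]
where the second inequality is Lemma~\ref{ratios}(a).

Now sum over $d$. The terms $e_{m-d}$ add up to less than $Z_m$, because $m\geq r$ and so $e_0$ is not among them. We obtain
\[
\frac{G_j}{e^{(j)}_{r-1}}\,e_m<Z_m+\frac{G_i}{e^{(i)}_r}\,e_{m+1}.
\]
Multiply this by $e^{(i)}_r\xi_je^{(j)}_{r-1}$ and sum over all $i\leq r$ and $j>r$. By~\eqref{beta}, the result is $\beta Be_m<\beta^2Z_m+\beta Ae_{m+1}$. Dividing by $\beta$ completes the proof.
\end{proof}

\section{Proof of the Svrtan--Urbiha conjecture}

For $N\geq2$ and positive values of all the variables, define
\[
H=(N-1)\log\Psi-\sum_{k=1}^N\log\Psi_k .
\]

\begin{proposition}\label{monotone}
Suppose that $\xi_1\geq\dots\geq\xi_N>0$ and that, for some $1\leq r\leq N-1$,
\[
X_1=\dots=X_r=M\geq X_{r+1}\geq\dots\geq X_N>0 .
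\]
If $M$ varies while the other variables stay fixed, then $dH/dM>0$.
\end{proposition}

\begin{proof}
The function $H$ is unchanged when all the $X_k$ are divided by a positive constant and all the $\xi_k$ are multiplied by it. So it is enough to consider the derivative at $M=1$, which we call $H'$.

The exponent of $M$ in $a_s$ is $r-(r-s)_+$. Its exponent in $a^{(k)}_t$ is $r-1-(r-1-t)_+$ for $k\leq r$, and $r-(r-t)_+$ for $k>r$. Whenever one of these positive parts is nonzero, the corresponding $a_s$ or $a^{(k)}_t$ is a power of $M$, and so equals $1$. Since $(N-1)r=r(r-1)+(N-r)r$, the constant parts cancel, leaving
\begin{equation}\label{derivative}
H'=\sum_{k=1}^N\frac{G_k}{\Psi_k}-(N-1)\frac G\Psi .
\end{equation}

We next bound each $1/\Psi_k$ from below. Extend $(a_s)$ to all integers by setting $a_s=1$ for $s<0$ and $a_s=0$ for $s>N$, and put
\[
\Psi^-=\sum_sa_{s-1}e_s,\qquad \Psi^+=\sum_sa_{s+1}e_s .
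\]
Call a sequence $(c_m)_{m\in\mathbb Z}$ \emph{admissible} if it is positive for $m\leq N$, is zero for $m>N$, and satisfies $c_m^2\geq c_{m-1}c_{m+1}$ for all $m$. The sequence $(a_m)$ is admissible because $1=X_1\geq\dots\geq X_N$. If $(c_m)$ is admissible and $\xi>0$, then so is the sequence $\tilde c_m=c_m+\xi c_{m+1}$. Indeed,
\[
\tilde c_m^{\,2}-\tilde c_{m-1}\tilde c_{m+1}=\big(c_m^2-c_{m-1}c_{m+1}\big)+\xi\big(c_mc_{m+1}-c_{m-1}c_{m+2}\big)+\xi^2\big(c_{m+1}^2-c_mc_{m+2}\big),
\]
and each bracket is nonnegative because $c_{m+1}/c_m$ is nonincreasing for $m\leq N$.

Fix $k$. Applying this operation once for each $\xi_l$ with $l\neq k$ shows that the sequence $C_m=\sum_ta_{t+m}e^{(k)}_t$ is admissible. From $e_s=e^{(k)}_s+\xi_ke^{(k)}_{s-1}$ we get
\[
\Psi^-=C_{-1}+\xi_kC_0,\qquad\Psi=C_0+\xi_kC_1,\qquad\Psi^+=C_1+\xi_kC_2 ,
\]
and hence
\[
C_0\Psi-C_1\Psi^-=C_0^2-C_{-1}C_1\geq0,\qquad C_1\Psi-C_0\Psi^+=C_1^2-C_0C_2\geq0 .
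\]
If $k\leq r$, then $a^{(k)}_t=a_{t+1}$, so $\Psi_k=C_1$. If $k>r$, then $a^{(k)}_t\leq a_t$, so $\Psi_k\leq C_0$. It follows that
\begin{alignat*}{2}
\frac{\Psi^2}{\Psi_k}&=\Psi\Big(\xi_k+\frac{C_0}{C_1}\Big)\geq\xi_k\Psi+\Psi^-&\qquad&\text{for }k\leq r,\\
\frac{\Psi^2}{\Psi_k}&\geq\Psi\Big(1+\xi_k\frac{C_1}{C_0}\Big)\geq\Psi+\xi_k\Psi^+&&\text{for }k>r .
\end{alignat*}
Since $G_k\geq0$, we may insert these bounds into~\eqref{derivative}. Lemma~\ref{identity} then gives
\begin{equation}\label{linear}
\Psi^2H'\geq\beta\Psi+A(\Psi^--\Psi)-B(\Psi-\Psi^+).
\end{equation}

Finally, let $b_m=a_m-a_{m+1}$. These numbers are nonnegative, vanish unless $r\leq m\leq N$, and add up to $1$. As $a_s=\sum_{m\geq s}b_m$, we have
\[
\Psi=\sum_{m=r}^Nb_mZ_m,\qquad\Psi^--\Psi=\sum_{m=r}^Nb_me_{m+1},\qquad\Psi-\Psi^+=\sum_{m=r}^Nb_me_m .
\]
The right side of~\eqref{linear} is therefore $\sum_{m=r}^Nb_m(\beta Z_m+Ae_{m+1}-Be_m)$, which is positive by Proposition~\ref{key}.
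\end{proof}

\begin{theorem}\label{main}
The inequality~\eqref{SU} holds for every $N\geq2$. When all the variables are positive, it is an equality if and only if $X_1=\dots=X_N$.
\end{theorem}

\begin{proof}
By continuity, it is enough to treat positive variables. We saw in Section~2 that $H=0$ when the $X_k$ are all equal. Assume that they are not; we must show that $H>0$.

Suppose first that $\xi_1\geq\dots\geq\xi_N$. Lower the largest of the $X_k$ together until they reach the next largest value. By Proposition~\ref{monotone}, this strictly decreases $H$, and it reduces the number of distinct values among the $X_k$. After finitely many such steps the $X_k$ are equal and $H=0$. Hence $H>0$ at the start.

For the general case, it suffices to show that sorting the $\xi_k$ into nonincreasing order does not increase $H$. Let $i<j$ and $\xi_i<\xi_j$. Exchanging $\xi_i$ and $\xi_j$ leaves $\Psi$ unchanged, and also every $\Psi_k$ with $k\neq i,j$. By the Cauchy--Binet formula, it adds to the product $\Psi_i\Psi_j$ the quantity
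\[
\sum_{0\leq s<t\leq N-1}\big(a^{(i)}_sa^{(j)}_t-a^{(i)}_ta^{(j)}_s\big)\big(e^{(j)}_se^{(i)}_t-e^{(j)}_te^{(i)}_s\big),
\]
with all terms evaluated before the exchange. The list of the $X_k$ with $X_j$ deleted is, term by term, at least the list with $X_i$ deleted. So $a^{(j)}_t/a^{(i)}_t$ is nondecreasing in $t$, and the first factor in each summand is nonnegative. The second factor is nonnegative by Lemma~\ref{ratios}(a), with the roles of $i$ and $j$ reversed. Thus the exchange does not increase $H$, and finitely many such exchanges sort the $\xi_k$.
\end{proof}

\section{Proof of Conjecture III for almost collinear points}

\begin{theorem}\label{geometric}
Let $n\geq3$, and let $P_1,\dots,P_n$ be distinct points of $\mathbb R^3$ or of $\mathbb H^3$, at least $n-1$ of which lie on a line. Then
\[
|D(P_1,\dots,P_n)|^{n-2}\geq\prod_{k=1}^n|D(P_1,\dots,P_{k-1},P_{k+1},\dots,P_n)|,
\]
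with equality if and only if all $n$ points are collinear.
\end{theorem}

\begin{proof}
If all the points are collinear, both sides equal $1$. Otherwise, label the points as in Section~2 and put $\Pi=\prod_{k=1}^N(1+X_k\xi_k)$. By~\eqref{formula}, the left side is $(\Psi/\Pi)^{N-1}$. On the right, deleting $P_n$ leaves a collinear configuration, which contributes $1$. Deleting $P_k$ with $k\leq N$ contributes $(1+X_k\xi_k)\Psi_k/\Pi$. The right side is therefore $\Pi^{1-N}\prod_{k=1}^N\Psi_k$. By~\eqref{order} and Theorem~\ref{main}, it is strictly smaller than the left side.
\end{proof}

Almost collinear configurations also show that the exponent in Conjecture~III is sharp.

\begin{proposition}
Let $\varepsilon>0$. For every sufficiently large $n$, there is an almost collinear configuration in $\mathbb R^3$ for which the inequality of Theorem~{\rm\ref{geometric}} fails when $n-2$ is replaced by $n-2-\varepsilon$.
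\end{proposition}

\begin{proof}
Any numbers $\lambda_1>\dots>\lambda_N>0$ arise from a Euclidean configuration, and \eqref{formula} is continuous in them. So it is enough to obtain a strict failure at the limiting values $\lambda_1=2$ and $\lambda_2=\dots=\lambda_N=1$. There $\Psi=3\cdot2^N-1$ and $\Pi=5\cdot2^{N-1}$, so \eqref{formula} takes the value
\[
\delta_N=\frac{6-2^{1-N}}5 .
\]
Deleting $P_1$ or $P_n$ gives the value $1$, and deleting any other point gives $\delta_{N-1}$. With the smaller exponent, the ratio of the left side to the right side is $\delta_N^{-\varepsilon}(\delta_N/\delta_{N-1})^{N-1}$. As $N\to\infty$, this tends to $(5/6)^\varepsilon<1$.
\end{proof}

\end{document}
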